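# Constant Mean Curvature Spheres and the Characterization of Asymptotically Flat Ends

Claude

*Autonomous unpublished manuscript*

## §0 Introduction

We show that asymptotic flatness can be recognized, in every dimension, from the areas of constant mean curvature (CMC) spheres and the volumes they enclose.

**Main Theorem.** *Let $\Omega^{n+1}$, $n\ge2$, be a tame end with $\int_\Omega R_-<\infty$.*

*1) If $\Omega$ carries an admissible family $\{S_t\}$ of CMC hypersurfaces whose masses $m(S_t)$ stay bounded, then $\Omega$ is asymptotically flat, and $m(S_t)$ converges to its ADM mass.*

*2) Conversely, if $\Omega$ is asymptotically flat with nonzero ADM mass, then it carries an admissible family of CMC spheres of bounded mass.*

Here $R_-$ is the negative part of the scalar curvature $R$. "Tame" means that the geometry is bounded at the scale of the distance $\rho$ from the core. Every smooth cone is tame, so the condition involves neither smallness nor a rate of convergence. "Admissible" means balanced and regular and, if $n\ge3$, that the rescaled leaves become intrinsically round. In dimension three, every CMC foliation which is balanced and regular in the sense of Ye [Ye] is admissible. The mass $m(S)$ is a normalized isoperimetric deficit; along a foliation it is bounded whenever the Hawking mass is. "Asymptotically flat" refers to the finite energy class $g\to\delta$, $\partial g\in L^2$, $R\in L^1$, in which the ADM mass is naturally defined [B], [Chr]. Precise definitions are in §1.

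In the finite energy class we do not claim that the spheres of part 2) are disjoint. For the classical decay conditions, however, we obtain an equivalence in terms of foliations alone.

**Foliation Theorem.** *Let $\Omega$ be a tame end with $\nabla^kRm=O(\rho^{-2-k})$ for all $k$ and $R_-=O(\rho^{-n-1-\beta})$ for some $\beta>0$. Let $m\neq0$. Then $\Omega$ is asymptotically flat of some order $\tau>\frac{n-1}2$, with mass $m$, if and only if a neighborhood of infinity has an admissible CMC foliation which becomes balanced, and whose mass tends to $m$, at a power rate.*

The same method gives a criterion in which no hypersurfaces are prescribed.

**Isoperimetric Theorem.** *A tame end with $\int_\Omega R_-<\infty$ and finite isoperimetric mass is asymptotically flat.*

CMC foliations of asymptotically flat ends were constructed by Huisken and Yau [HY] and by Ye [Ye], and under general decay conditions by Nerz [N1] and by Eichmair and Koerber [EK]. Referring to Yau's problem of defining asymptotic flatness without coordinates, Ye predicted that balanced and regular foliations should characterize asymptotically flat ends of nonzero mass. A recent account of this problem is [CM].

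The closest earlier result is due to Nerz [N2]. He characterized three-dimensional asymptotically flat ends by CMC covers with bounded Hawking mass, local uniqueness and controlled instability, assuming that $Ric=O(\rho^{-5/2-\varepsilon})$ or an $L^p$ version of such decay. The construction of coordinates by Bando, Kasue and Nakajima [BKN] also starts from faster than quadratic curvature decay. The identifications of Huisken's isoperimetric mass [H] with the ADM mass in [FST], [JL], [BFM] start from a chart with the usual decay. In all these results the rate of decay is a hypothesis. Here it is a conclusion: the critical order $\frac{n-1}2$ is produced by the finiteness of the mass. We need no stability or uniqueness of the leaves and no restriction on the dimension. On the other hand, tameness includes scale invariant bounds on $\nabla Rm$ and the injectivity radius, so our hypotheses are not formally weaker than those of [N2].

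We now describe the proof. A blow-down argument (§1) shows that the end is Euclidean at infinity, with no rate. The difficulty is to obtain the rate, since for $n\ge3$ there is no Gauss–Bonnet formula to make the Hawking mass monotone. We replace monotonicity by a second variation formula for the isoperimetric deficit of the Euclidean ball (§2). Once the scalar curvature term is split off and the boundary is adjusted to have constant mean curvature, the second variation is positive modulo diffeomorphisms. We then construct a chart in which diffeomorphisms account for little of the energy $\int|\partial g|^2$ (§3). The energy inside a leaf is thus bounded by its mass plus a small fraction of the energy inside a larger ball, and iteration makes the total energy finite (§4). The converse (§5) uses moving centers, as in [Ye], [BE], [EK]. The Foliation Theorem is proved in §6.

The calculation in §2 uses York's decomposition [Yo], in the spirit of the local positive mass theorem [CBM], and the potential of Miao and Tam [MT]. It can be viewed as a quantitative form, near the flat metric, of Cheng's theorem [Che] that $R\ge0$ and the Euclidean isoperimetric inequality force flatness.

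## §1 Admissible Families and the Cone at Infinity

Put $N=n+1$ and $\omega=|S^n|$. An *end* is a connected, complete, noncompact smooth Riemannian manifold $(\Omega^N,g)$ with nonempty compact boundary and only one end. We set $\rho=\operatorname{dist}(\cdot,\partial\Omega)$ and $\Omega_t=\{\rho\le t\}$.

**Definition 1.** $\Omega$ is *tame* if for some $C$ and all large $\rho$
$$|Rm|+\rho|\nabla Rm|\le C\rho^{-2},\qquad \operatorname{inj}\ge\rho/C .$$

On a tame end, balls of radius $c\rho$ carry harmonic coordinates in which $\rho^{-2}g$ is uniformly bounded in $C^{2,\alpha}$ for each $\alpha<1$, see [HH]. Hence Cheeger–Gromov compactness applies to the rescalings of $g$.

**Definition 2.** $\Omega$ is *asymptotically flat* if the complement of a compact set has a chart $x$ onto the exterior of a ball in $\mathbb R^N$ in which $g=\delta+h$,
$$|h|+|x||\partial h|+|x|^2|\partial^2h|\to0\quad\text{as }|x|\to\infty,\tag{1.1}$$
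and $\int(|\partial h|^2+|R|)\,dx<\infty$. It is asymptotically flat *of order* $\tau$ if in addition $\partial^kh=O(|x|^{-\tau-k})$ for $k\le3$ and $R=O(|x|^{-N-\beta})$ for some $\beta>0$.

In any chart
$$R\sqrt{\det g}=\partial_iU^i+b_h(\partial h,\partial h),\qquad U^i=\sqrt{\det g}\,g^{ij}g^{kl}(\partial_kg_{jl}-\partial_jg_{kl}),\tag{1.2}$$
where $b_h$ is a quadratic form depending smoothly on $h$. Thus on an asymptotically flat end the flux $\mu(r)=\frac1{2n\omega}\int_{|x|=r}U\cdot x/r$ has a limit $m$. This is the *ADM mass*. Note that (1.1) implies $\rho/|x|\to1$.

**Definition 3.** A compact smooth domain $D$ has *volume radius* $r(D)=(N|D|/\omega)^{1/N}$, and *deficit* and *mass*
$$\operatorname{def}(D)=\omega\, r(D)^n-|\partial D|,\qquad m(D)=\frac{2\operatorname{def}(D)}{n\omega\,r(D)}.$$
We say that $\Omega$ has *finite isoperimetric mass* if $\sup_Dm(D)<\infty$. A closed connected embedded hypersurface $S$ is *enclosing* if $S\cup\partial\Omega$ bounds a compact domain $D$. We then put $m(S)=m(D)$.

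Huisken takes the supremum along exhaustions. That supremum is finite under the same circumstances, since adding a fixed compact domain to $D$ lowers the deficit by at most a constant.

**Definition 4.** Let $S_t$, $t\ge t_0$, be enclosing CMC hypersurfaces with domains $D_t$. No continuity in $t$ is required. The family is

- *balanced* if $\Omega_{(1-\varepsilon(t))t}\subset D_t\subset\Omega_{(1+\varepsilon(t))t}$ with $\varepsilon(t)\to0$;
- *regular* if the second fundamental form satisfies $|A|\le C/t$ and $S_t$ has an embedded tubular neighborhood of radius $t/C$;
- *round* if $S_t$, scaled to area $\omega$ and given its intrinsic distance, converges to $S^n$ in the Gromov–Hausdorff sense.

It is *admissible* if it is balanced, regular and, in case $n\ge3$, round. The power rate in the Foliation Theorem means that $\varepsilon(t)+|m(S_t)-m|=O(t^{-\beta})$ for some $\beta>0$.

For foliations, the first two conditions follow from those of [Ye].

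**Lemma 1.** *Consider a $C^2$ foliation of a neighborhood of infinity in a tame end by enclosing CMC hypersurfaces, indexed by $t=\min_S\rho$. If $\max_{S_t}\rho/t\to1$ and $t|A|$ is bounded, then the foliation is balanced and regular.*

*Proof.* We have $\Omega_t\subset D_t$, and $D_t$ consists of a fixed compact set and leaves $S_{t'}$ with $t'\le t$. Hence the foliation is balanced.

Suppose the tubular radius of $S_t$ is $o(t)$ along a sequence. The focal distance is at least $ct$. So there is a geodesic segment of length $o(t)$ which is normal to $S_t$ at both ends and does not meet $S_t$ in between. For small fixed $\sigma$, the sheets of $S_t$ at its ends are disjoint graphs over a disc of radius $\sigma t$, at distance at most $C\sigma^2t$ from each other. The outward unit normal field $Z$ of the foliation points into the region between them along both sheets, or out of it along both. Since $|\operatorname{div}Z|=|H|\le C/t$ there, the divergence theorem gives $(\sigma t)^n\le C\sigma^{n+1}t^n$. This is false for small $\sigma$. ∎

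Let $a$ be the area radius of a leaf of such a foliation. If $H>0$ and the Hawking mass $\frac12a^{n-1}(1-a^2H^2/n^2)$ is bounded, then $d|S|=H\,d|D|$ integrates to $|D|=\omega a^N/N+O(a^2)$. So $m(S_t)$ is bounded.

**Definition 5.** A tame end is *Euclidean at infinity* if $(\Omega,t^{-2}g,\rho/t)$ converges to $(\mathbb R^N\setminus\{0\},\delta,|x|)$ as $t\to\infty$, in the $C^{2,\alpha}$ Cheeger–Gromov sense away from the origin.

**Proposition 1.** *Under the hypotheses of part 1) of the Main Theorem, $\Omega$ is Euclidean at infinity.*

*Proof.* Put $r(t)=r(D_t)$. Tameness gives $r(t)\ge ct$, and bounded mass gives $|S_t|=(1+o(1))\,\omega r(t)^n$. Fix a small $\sigma>0$. By regularity, the $\sigma t$-neighborhood of $D_t$ has volume $|D_t|+\sigma t|S_t|(1+O(\sigma))$. For large $t$ its volume radius is therefore $r(t)+\sigma t(1+O(\sigma))$. By balance, this neighborhood lies between $D_{(1+\sigma-\sigma^2)t}$ and $D_{(1+\sigma+\sigma^2)t}$. Iterate the two resulting inequalities along geometric sequences, use $r(t)\le r(t')$ for $t'\ge(1+\sigma)t$, and let $\sigma\to0$. We obtain
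$$r(t)/t\to1,\qquad |S_t|/t^n\to\omega .$$

Let $t_k\to\infty$. In the metrics $t_k^{-2}g$, the sets $\{\Lambda^{-1}\le\rho/t_k\le\Lambda\}$ have bounded volume and bounded geometry for each $\Lambda$. A subsequence converges in $C^{2,\alpha}$ to a manifold $(Y,g_\infty)$ with a proper function $\rho_\infty:Y\to(0,\infty)$. The integral of $R_-$ scales by $t_k^{2-N}$, so $g_\infty$ has $R\ge0$.

Fix $t>0$. By regularity and the CMC equation, the leaves $S_{tt_k}$ subconverge with multiplicity one to a closed connected CMC hypersurface $\Sigma_t\subset\{\rho_\infty=t\}$ of class $C^{3,\alpha}$ and area $\omega t^n$. Balance gives $\operatorname{dist}(\cdot,D_{tt_k})=(\rho-tt_k)_++o(t_k)$. Hence for $0<s<t/C$ the level set $\{\rho_\infty=t+s\}$ is the outer parallel hypersurface of $\Sigma_t$ at distance $s$. It follows that every level set is a connected hypersurface, and so equals the corresponding $\Sigma_t$.

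The $\Sigma_t$ are thus parallel, and their areas show that $H=n/t$. The Riccati and Gauss equations give
$$R_{\Sigma_t}=R+2\partial_tH+H^2+|A|^2=R+|\mathring A|^2+\frac{n(n-1)}{t^2}.$$
If $n\ge3$, roundness says that $\Sigma_t$ is a round sphere of radius $t$, so $R=|\mathring A|=0$. If $n=2$, the Gauss–Bonnet inequality $\int R_{\Sigma_t}\le8\pi$ gives $R=|\mathring A|=0$, and $\Sigma_t$ is again round. In both cases $g_\infty=dt^2+t^2g_{S^n}$. ∎

Neither roundness nor the condition on $R_-$ can be dropped. The metric $(1-2mt^{1-n})^{-1}dt^2+t^2\gamma$ has CMC leaves with the Schwarzschild areas and volumes whenever $\gamma$ is a metric of volume $\omega$ on $S^n$. For $n\ge3$, a suitably scaled long capped cylinder $\gamma$ has $R_\gamma\ge n(n-1)$. The end then has $R\ge0$ but is asymptotic to a nonflat cone. For any $n\geq 2$ we may instead let $\gamma$ depend on $t$, keep its volume form fixed, and let it tend to the round metric like $1/\log t$. The foliation is then admissible with bounded mass, while the curvature need decay no faster than $\rho^{-2}/\log\rho$.

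## §2 The Deficit of Nearly Round Domains

In this section $B$ is the unit ball of $\mathbb R^N$, $B^*=B\setminus B_{3/4}$, and $\nu$ is the outward normal of $S^n$. Constants depend only on $n$. Let $|p|\le\frac12$ and $d=|x-p|$. Let $g=\delta+h$ be smooth on $\overline B_2$ with
$$|h|+d\,|\partial h|+d^2|\partial^2h|\le\eta,\tag{2.1}$$
where $\eta$ is small. We put
$$V=\tfrac12(1-|x|^2),\qquad \mathcal Rh=\partial_i\partial_jh_{ij}-\Delta h_{ii},\qquad e=|\partial h|^2+d^{-2}|h|^2+|R|,$$
$$[h]^2=\inf_X\int_{B_{1/2}}|\partial(h-L_X\delta)|^2,$$
the infimum being over vector fields $X$. Since $R=\mathcal Rh+O(|h||\partial^2h|+|\partial h|^2)$ and $d^2|R|\le C\eta$,
$$d^2|\mathcal Rh|^2\le C\eta\,e.\tag{2.2}$$

For a function $\zeta$ on $S^n$ let $D_\zeta=\{s\theta:\theta\in S^n,\ 0\le s\le1+\zeta(\theta)\}$. Let $a(\zeta)$ and $v(\zeta)$ be its boundary area and its volume in the metric $g$. Let $\mathcal Z$ be the space of functions orthogonal to the constants and to the coordinate functions $\theta^i$. We call $D_\zeta$ a *critical graph* if $\zeta\in\mathcal Z$, $\|\zeta\|_{C^1}\le\eta$, and there is a constant $H$ such that
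$$a'(\zeta)\psi=H\,v'(\zeta)\psi\quad\text{for all }\psi\perp\theta^1,\dots,\theta^N.\tag{2.3}$$
Every CMC graph satisfies (2.3).

**Lemma 2.** *There is a solution $\zeta\perp\theta^1,\dots,\theta^N$ of (2.3) with*
$$\|\zeta\|_{C^{2,\alpha}}\le C\big(\|h\|_{C^2(B_2\setminus B_{3/4})}+\|h\|_{L^1(B)}\big),$$
*for which one may prescribe either $\int\zeta=0$ or $v(\zeta)=\omega/N$. It depends smoothly on smooth parameters in $g$.*

*Proof.* Regard (2.3) and the normalization as an equation for $(\zeta,H)\in W^{2,2n}\times\mathbb R$. At $h=0$, $\zeta=0$, $H=n$ its linearization is
$$(\dot\zeta,\dot c)\mapsto\Big(-\Delta\dot\zeta-n\dot\zeta-\dot c,\ \int\dot\zeta\Big),$$
which is invertible on the complement of the $\theta^i$. The linearization at nearby points involves at most two derivatives of $h$, so it differs from this one by $O(\eta+\|\zeta\|_{W^{2,2n}}+|H-n|)$. Apply the inverse function theorem and then Schauder estimates. ∎

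After enlarging $\eta$ by a fixed factor, the solution with $\int\zeta=0$ is a critical graph. The following estimate is the heart of the paper.

**Proposition 2.** *For a critical graph $D_\zeta$,*
$$\operatorname{def}(D_\zeta)=\frac12\int_BV\,\mathcal Rh+O\Big(\int_B|h|^2+\int_{B^*}e\Big),\tag{2.4}$$
$$\operatorname{def}(D_\zeta)\ge\frac12\int_BVR\,dv_g+c\,[h]^2-C\sqrt\eta\int_Be.\tag{2.5}$$

We begin with the ball itself. Integration by parts gives
$$\int_BV\,\mathcal Rh=n\int_B\operatorname{tr}h-\int_{S^n}\operatorname{tr}_{S^n}h .$$
The right side is twice the first variation of $\operatorname{def}(B)$. Hence
$$\operatorname{def}(B)=\frac12\int_BV\,\mathcal Rh+O\big(\|h\|^2_{L^2(B)}+\|h\|^2_{L^2(S^n)}\big).\tag{2.6}$$
By (1.2), $\int_BVR\,dv_g=\int_B\big(x\cdot U+Vb_h(\partial h,\partial h)\big)$. Taylor expansion in $h$ therefore yields
$$\operatorname{def}(B)-\frac12\int_BVR\,dv_g=Q(h)+O\big(\eta\|h\|^2_{H^1(B)}\big),\tag{2.7}$$
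where $Q$ is a fixed quadratic form, bounded on $H^1(B)$.

The linearized mean curvature of $S^n$ is given by
$$2\dot H=-(\operatorname{div}h-\nabla\operatorname{tr}h)\cdot\nu-\operatorname{div}_{S^n}(h\nu)^\top-\operatorname{tr}_{S^n}h .$$
The vector field in the first term has divergence $\mathcal Rh$. Extend a function $\psi$ on $S^n$ radially, cut it off in $B^*$, and apply the divergence theorem. This gives
$$\Big|\int_{S^n}\dot H\psi\Big|\le C\big(\|h\|_{H^1(B^*)}+\|\mathcal Rh\|_{L^2(B^*)}\big)\|\psi\|_{H^1}.\tag{2.8}$$
The form $q(\zeta,\psi)=\int_{S^n}(\nabla\zeta\cdot\nabla\psi-n\zeta\psi)$ is $H^1$-coercive on $\mathcal Z$. Define $\zeta_h\in\mathcal Z$ by $q(\zeta_h,\psi)=-\int\dot H\psi$ for all $\psi\in\mathcal Z$, and put
$$P(h)=Q(h)+\tfrac12q(\zeta_h,\zeta_h).$$

**Lemma 3.** *If $h$ is any smooth symmetric tensor on $\overline B$ with $\mathcal Rh=0$, then $P(h)\ge c\,[h]^2$.*

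*Proof.* Extend all tensors smoothly past $S^n$. The functional
$$(g,\zeta)\mapsto\operatorname{def}_g(D_\zeta)-\frac12\int_BVR_g\,dv_g$$
vanishes at $(\delta,0)$ together with its first variation. So its $s^2$-coefficient along a path $(g_s,\zeta_s)$ depends only on the initial velocity $(h,\zeta)$. Call it $\mathcal H(h,\zeta)$. For $\zeta\in\mathcal Z$ the volume is unchanged by $\zeta$ to first order, and
$$\mathcal H(h,\zeta)=Q(h)-\int\dot H\zeta-\tfrac12q(\zeta,\zeta).$$
Thus $P(h)=\max_{\zeta\in\mathcal Z}\mathcal H(h,\zeta)$.

*Invariance.* Since $\mathcal Rh=0$, both $R_{g_s}$ and the deficit are $O(s^2)$. Pulling back the metric and the domain by the flow of a vector field $X$ preserves the deficit and changes $\int_BVR\,dv$ by $O(s^3)$. Multiplying $g_s$ by $(1+s)^2$ changes both terms by $O(s^3)$. Hence
$$\mathcal H(h+L_X\delta,\ \zeta-X\cdot\nu)=\mathcal H(h,\zeta)=\mathcal H(h+2\delta,\zeta).$$
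Taking for $X$ a constant field or the position field, we see that $\mathcal H(h,\zeta)$ depends only on the $\mathcal Z$-component of $\zeta$. So $P(h)$ is the maximum over all $\zeta$, and $P(h+L_X\delta)=P(h)$.

*Decomposition.* Choose $X$ to minimize the $L^2(B)$ norm of the trace-free part $k$ of $h-L_X\delta$. Since $N\ge3$, the trace-free Korn inequality [D] bounds $\|X\|_{H^1}$ by the $L^2$ norms of $X$ and of the trace-free part of $L_X\delta$. So a minimizer exists, and it is smooth on $\overline B$ by boundary regularity for coercive variational problems. The Euler–Lagrange equations give
$$h=k+2\phi\,\delta+L_X\delta,\qquad \operatorname{tr}k=0,\quad\operatorname{div}k=0,\quad k\nu=0\ \text{ on }S^n .$$
From $\mathcal Rh=0$ we get $\Delta\phi=0$. The affine part of $\phi$ can be absorbed by adding a conformal Killing field to $X$. So $\phi=\sum_{\ell\ge2}\phi_\ell$, with $\phi_\ell$ harmonic and homogeneous of degree $\ell$. By invariance we may discard $L_X\delta$.

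*Computation.* We use the path
$$g_s=\big(1+\tfrac{n-1}2s\phi\big)^{4/(n-1)}\hat g_s,\qquad \hat g_s=\exp(sk),\qquad\zeta_s=s\zeta .$$
Since $\det\hat g_s=1$, its scalar curvature is $-\partial_i\partial_j\hat g_s^{ij}+\hat g_s^{ij}\Gamma^a_{ib}\Gamma^b_{ja}$. As $\operatorname{div}k=0$, the two terms are
$$-\tfrac{s^2}2\,\partial_ak_{ib}\partial_bk_{ia}\qquad\text{and}\qquad s^2\big(\tfrac12\partial_ak_{ib}\partial_bk_{ia}-\tfrac14|\partial k|^2\big)$$
up to $O(s^3)$. Therefore
$$R_{g_s}=s^2\big(-\tfrac14|\partial k|^2+2n\operatorname{div}(k\nabla\phi)\big)+O(s^3).$$
Moreover $\int_BV\operatorname{div}(k\nabla\phi)=\int_Bk(x,\nabla\phi)=0$, because the vector field $kx$ is divergence free and vanishes on $S^n$.

These two properties of $kx$ also give $\partial_r(k(\nu,\nu))=0$ on $S^n$. If $\nu_s$ is the Euclidean normal of $\partial D_{s\zeta}$, then $k(\nu_s,\nu_s)=O(s^2)$ and $k\nu_s=O(s)$. Hence $\hat g_s^{-1}(\nu_s,\nu_s)=1+O(s^3)$. So up to $O(s^3)$, neither the area nor the volume of $D_{s\zeta}$ depends on $k$. We conclude that
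$$P(h)=\tfrac18\int_BV|\partial k|^2+P(2\phi\,\delta).$$

For $k=0$ the path is scalar flat. Expanding the conformal factor, and using $\int_B\phi_\ell^2=(2\ell+n+1)^{-1}\int_{S^n}\phi_\ell^2$, we find
$$Q(2\phi\,\delta)=\frac{n(n+1)}4\Big((n+3)\int_B\phi^2-\int_{S^n}\phi^2\Big)=-\sum_\ell\frac{n(n+1)(\ell-1)}{2(2\ell+n+1)}\int_{S^n}\phi_\ell^2 .$$
Also $\dot H=n\sum(\ell-1)\phi_\ell$, and $q$ has the eigenvalue $(\ell-1)(\ell+n)$ on harmonics of degree $\ell$. So $\frac12q(\zeta_h,\zeta_h)=\sum\frac{n^2(\ell-1)}{2(\ell+n)}\int_{S^n}\phi_\ell^2$. Altogether,
$$P(h)=\frac18\int_BV|\partial k|^2+\sum_{\ell\ge2}\frac{n(n-1)\,\ell(\ell-1)}{2(\ell+n)(2\ell+n+1)}\int_{S^n}\phi_\ell^2 .\tag{2.9}$$
The coefficients in the sum are bounded below by a positive constant. By the interior estimate for harmonic functions, (2.9) dominates $c\int_{B_{1/2}}|\partial(k+2\phi\,\delta)|^2$. ∎

*Proof of Proposition 2.* Put $F=a-nv$ and $E^*=\int_{B^*}e$. By (2.2), (2.8) and the trace inequality,
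$$\|\zeta_h\|^2_{H^1}+\|h\|^2_{L^2(S^n)}\le CE^*.$$
$F$ is the integral over $S^n$ of a function of $(\theta,\zeta,\nabla\zeta)$. Its second derivatives in $(\zeta,\nabla\zeta)$ are within $C\eta$ of their Euclidean values at $\zeta=0$. The mean curvature of $S^n$ is $n+\dot H+O(\eta|h|)$. Hence, whenever $\|\zeta\|_{C^1}\le\eta$,
$$F'(\zeta)\psi=\int\dot H\psi+q(\zeta,\psi)+O(\eta)\big(\|\zeta\|_{H^1}+\|h\|_{L^2(S^n)}\big)\|\psi\|_{H^1}.\tag{2.10}$$

Now let $D_\zeta$ be critical. Taking $\psi=1$ in (2.3) gives $|H-n|\le C\eta$. For $\psi\in\mathcal Z$ we have
$$|v'(\zeta)\psi|\le C\big(\|\zeta\|_{L^2}+\|h\|_{L^2(S^n)}\big)\|\psi\|_{L^2}.$$
Taking $\psi=\zeta-\zeta_h$ in (2.3) and (2.10), we obtain $\|\zeta-\zeta_h\|^2_{H^1}\le C\eta^2E^*$. Integration along the segment from $0$ to $\zeta$ gives
$$F(\zeta)-F(0)=-\tfrac12q(\zeta_h,\zeta_h)+O(\eta E^*),\qquad v(\zeta)-v(0)=O(E^*).$$
The deficit equals $\omega(Nv/\omega)^{n/N}-nv-F$, and the first two terms together have $v$-derivative $O(\eta)$. Thus
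$$\operatorname{def}(D_\zeta)=\operatorname{def}(B)+\tfrac12q(\zeta_h,\zeta_h)+O(\eta E^*).$$
With (2.6) this proves (2.4). With (2.7) it gives
$$\operatorname{def}(D_\zeta)=\frac12\int_BVR\,dv_g+P(h)+O\Big(\eta\int_Be\Big).$$

It remains to bound $P(h)$ below. Solve $-2n\Delta u=\mathcal Rh$ in $B$ with $u=0$ on $S^n$, and put $h_1=2u\delta$. Then $\mathcal R(h-h_1)=0$. By Hardy's inequality and (2.2),
$$\|h_1\|^2_{H^1(B)}+\|d\,\mathcal Rh_1\|^2_{L^2(B)}\le C\eta\int_Be .$$
By (2.8), $P$ is a bounded quadratic form for the norm on the left. So $P(h)\ge P(h-h_1)-C\sqrt\eta\int_Be$. Lemma 3, applied to $h-h_1$, now gives (2.5). ∎

## §3 Coordinates of Least Energy

The estimate (2.5) controls $h$ only modulo terms $L_X\delta$. We construct a chart in which this loses nothing.

**Proposition 3.** *Let $\Omega$ be Euclidean at infinity. There is a chart $x$ satisfying (1.1) with the following property. Let $\eta(s)$ be the supremum of the left side of (1.1) over $|x|\ge s$, and let $K=64$. For all large $s<s'\le\infty$ and all vector fields $X\in H^2_{loc}$,*
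$$\int_{s<|x|<s'}\Big(|\partial h|^2+\frac{|h|^2}{|x|^2}\Big)\le C(n)\int_{s/K<|x|<Ks'}\Big(|\partial(h-L_X\delta)|^2+\eta(s/K)^2|\partial h|^2\Big).\tag{3.1}$$
*If $\nabla^kRm=O(\rho^{-2-k})$ for all $k$, then $\partial^kh=O(|x|^{-k})$ for all $k$.*

*Proof.* For large $j$ there are charts $x_j$ on domains $U_j=\{2^{j-3}<|x_j|<2^{j+3}\}$ such that $|x_j|/\rho\to1$ and the scaled $C^{2,\alpha}$ norm $\eta_j$ of $g-\delta$ tends to $0$. Define
$$\kappa_j=\min\Big\{\int_{U_j}|\nabla^2z|^2:\ z\in H^2(U_j;\mathbb R^N),\ \ \frac1{|U_j|}\int_{U_j}\langle dz^a,dz^b\rangle=\delta^{ab}\Big\},$$
where $\nabla$ is the connection of $g$. The minimum exists by Rellich's theorem. If the averaged Gram matrix of a map $z$ is at least $\frac12I$, a linear normalization gives $\kappa_j\le2\int_{U_j}|\nabla^2z|^2$. In each step below we rescale so that $2^j=1$. Then $\kappa_j\le C\eta_j^2$.

*Local charts.* Let $z$ be a minimizer and $y$ the harmonic map with the same boundary values. Then $\|y-z\|_{H^2}\le C\|\Delta z\|_{L^2}$, so $\int|\nabla^2y|^2\le C\kappa_j$. By Poincaré's inequality, $y$ is within $C\eta_j$ in $H^2$ of an affine function of $x_j$. The Gram condition makes the linear part orthogonal up to $C\eta_j$. After composing $y$ with an isometry, Schauder estimates give
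$$\|y-x_j\|_{C^{3,\alpha}(U_j')}\le C\eta_j,\qquad U'_j=\{2^{j-2}<|x_j|<2^{j+2}\}.$$
A linear change $I+O(\eta_j)$ makes the average of $\langle dy^a,dy^b\rangle$ over $U'_j$ equal to $\delta^{ab}$. Call the resulting harmonic chart $y_j$, and write $g=\delta+h_j$ in it. Its Christoffel symbols are $-\nabla^2y_j$. So Poincaré's inequality gives
$$\|h_j\|^2_{H^1(U_j')}\le C\kappa_j,\qquad\|h_j\|_{C^{2,\alpha}(U'_j)}\le C\eta_j .$$

*Gluing.* Consider $\Phi=y_{j+1}\circ y_j^{-1}$ on the annulus $0.8<2^{-j}|y_j|<2.5$. We have $\partial\Phi^T\partial\Phi=I+O(|h_j|+|h_{j+1}|)$, and the transformation law expresses $\partial^2\Phi$ through the Christoffel symbols of the two charts. Hence there is a Euclidean isometry $T_j$ with
$$\|\Phi-T_j\|^2_{H^2}\le C(\kappa_j+\kappa_{j+1}),\qquad\|\Phi-T_j\|_{C^3}\le C(\eta_j+\eta_{j+1}).$$
Both $|y_j|/\rho$ and $|y_{j+1}|/\rho$ tend to $1$. So in the original scale the translation part of $T_j$ is $o(2^j)$.

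Compose the charts successively with isometries so that every $T_j$ becomes the identity. The accumulated translation at stage $j$ is still $o(2^j)$. On the above annulus, restricted to $0.9<2^{-j}|y_j|<2.1$, define
$$x=y_j+\chi(2^{-j}|y_j|)(y_{j+1}-y_j),$$
where $\chi=0$ below $1.2$ and $\chi=1$ above $1.6$. These maps fit together to a local diffeomorphism with $|x|/\rho\to1$. Two points with the same image have comparable $\rho$, so they lie in a region where $x$ is $C^1$-close to a single $y_j$. Hence $x$ is injective. Being proper, it is a chart at infinity. It satisfies (1.1) and
$$\int_{2^j<|x|<2^{j+1}}\big(|\partial h|^2+|x|^{-2}|h|^2\big)\le C(\kappa_j+\kappa_{j+1}).\tag{3.2}$$
The last assertion of the proposition follows from elliptic regularity in the harmonic charts $y_j$.

*The estimate.* We have $U_j\subset A_j=\{2^{j-4}<|x|<2^{j+4}\}$. Let $\eta=\eta(2^{j-4})$. Given $X$, subtract a linear field so that $\partial X$ has mean zero on $U_j$. This does not change $\partial k$, where $k=h-L_X\delta$. The map $z=x+X$ has mean derivative $I$ on $U_j$. By Jensen's inequality its averaged Gram matrix is at least $\frac12I$.

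Let $\Gamma_0(h)$ denote the linearized Christoffel symbols. Then $\Gamma_0(L_X\delta)=\partial^2X$, and so
$$\nabla^2z=\partial^2X-\Gamma-\Gamma\,\partial X=-\Gamma_0(k)+O\big(\eta(|\partial h|+|\partial X|)\big).$$
On $A_j$, Poincaré's inequality gives $\|\partial X\|_{L^2}\le C\|\partial^2X\|_{L^2}\le C(\|\partial h\|_{L^2}+\|\partial k\|_{L^2})$. Therefore
$$\kappa_j\le C\int_{A_j}\big(|\partial k|^2+\eta^2|\partial h|^2\big).$$
Insert this in (3.2) and sum over $j$. ∎

## §4 Finiteness of the Energy

Suppose a chart satisfies (1.1), and let $\eta>0$. Multiplying $h$ by a cutoff which vanishes on a large ball, we obtain a metric on $\mathbb R^N$ with
$$|h|+|x||\partial h|+|x|^2|\partial^2h|\le\eta$$
everywhere. It agrees with $g$ outside a compact set, and we keep the notation $g,h$. This changes the mass of a nearly round enclosing hypersurface of radius $r$ by $O(1/r)$.

For $|\xi|\le\frac12$, scaling and translating $B_r(r\xi)$ to $B$ puts us in the setting of §2 with $p=-\xi$. So we can speak of critical graphs over $B_r(r\xi)$. From now on
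$$e=|\partial h|^2+|x|^{-2}|h|^2+|R|,\qquad E(r)=\int_{|x|<r}e,\qquad J(r)=\int_{|x|<r}\frac{|x|}r\,e .$$

**Lemma 4.** *For a critical graph $D$ over $B_r(r\xi)$,*
$$\frac{2\operatorname{def}(D)}{n\omega\,r}=(1-|\xi|^2)\,\mu(r)+O(J(2r)).\tag{4.1}$$

*Proof.* Let $W=(1-|x/r-\xi|^2)_+$. By (2.4), the left side is $\frac1{2n\omega}\int W\,\mathcal Rh+O(J(2r))$. Integrating by parts, we may replace $\mathcal Rh$ by $\operatorname{div}U$ with an error $O(r^{-1}\int_{|x|<2r}|h||\partial h|)=O(J(2r))$. Finally, $|\operatorname{div}U|\le Ce$ by (1.2), and $W=1-|\xi|^2+O(|x|/r)$. ∎

On an asymptotically flat end, Hardy's inequality gives $\int e<\infty$. Hence $J(r)\to0$.

**Proposition 4.** *Let $\Omega$ be Euclidean at infinity with $\int R_-<\infty$, and use the chart of Proposition 3. Suppose that for all large $t$ there are critical graphs over balls $B_r(r\xi)$, with $r/t\to1$, $\xi\to0$ and $\|\zeta\|_{C^1}\to0$, whose masses are bounded above. Then $\Omega$ is asymptotically flat.*

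*Proof.* We shall fix $\eta$ depending only on $n$. Below, $C$ depends only on $n$, while $C_1$ may depend on everything except $t$. For large $t$ we have $B_{t/3}\subset B_{r/2}(r\xi)$ and $B_r(r\xi)\subset B_{2t}$. The scaled form of (2.5) gives
$$\int_{|x|<t/3}|R|+\inf_X\int_{|x|<t/3}|\partial(h-L_X\delta)|^2\le C_1+C\sqrt\eta\,E(2t).$$
Apply (3.1) with $s$ fixed beyond the cutoff and $s'=t/(3K)$. We obtain
$$E(s')\le C_1+C\sqrt\eta\,E(6Ks')\quad\text{for all large }s'.$$
Choose $\eta$ so that $C\sqrt\eta\,(6K)^{N-2}\le\frac12$. Since $e\le C|x|^{-2}$, we have $E(r)\le Cr^{N-2}$. Iterating $i$ times therefore gives $E(s')\le2C_1+C2^{-i}(s')^{N-2}$. Letting $i\to\infty$, and then $s'\to\infty$, we find $\int e\le2C_1$. ∎

*Proof of part 1) of the Main Theorem.* By Proposition 1 we may use the chart of Proposition 3. By balance, $S_t/t$ converges to $S^n$ in Hausdorff distance. Its curvature is bounded, so its normals become radial. Radial projection is then a covering of the simply connected $S^n$. Thus $S_t/t$ is a radial graph, small in $C^1$.

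Changing the center and the radius changes the components of the graph function along $\theta^i$ and $1$, with a derivative close to an invertible matrix. By the inverse function theorem we can choose $r$ and $\xi$, with $r/t\to1$ and $\xi\to0$, so that the graph function over $B_r(r\xi)$ lies in $\mathcal Z$. Since $S_t$ has constant mean curvature, this graph is critical. Proposition 4 shows that $\Omega$ is asymptotically flat, and (4.1) gives $m(S_t)\to m$. ∎

*Proof of the Isoperimetric Theorem.* We first show that the curvature decays. Take a point $p$ with $\rho=\rho(p)$ large. Put $s=\rho^{5/6}$ and $\epsilon=(s/\rho)^2=\rho^{-1/3}$. Modify harmonic coordinates at $p$ by a quadratic polynomial so that $g(p)=\delta$ and $\partial g(p)=0$, and rescale by $s$. Then $\|h\|_{C^2(B_4)}\le C\epsilon$.

In this scale $\int R_-\le Cs^{1-n}$, and every domain in $B_4$ has deficit at most $Cs^{1-n}$. Also $s^{1-n}\le\epsilon^{5/2}$. Applying (2.7) to the ball $B_2$ gives $\int_B|R|\le C\epsilon^2$, and hence $\int_Be\le C\epsilon^2$. Now apply (2.5), with $\eta=C\epsilon$, to the critical graph of Lemma 2. We get $[h]^2\le C\epsilon^{5/2}$.

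Let $\dot{Rm}$ be the linearized curvature operator, and fix $\varphi\in C_c^\infty(B_{1/2})$ with $\int\varphi=1$. Since $\dot{Rm}$ annihilates $L_X\delta$, we have $|\int\varphi\,\dot{Rm}(h)|\le C[h]$. By tameness, $\dot{Rm}(h)=s^2Rm(p)+O(\epsilon^{3/2})$ on $B$. Thus $\epsilon\rho^2|Rm(p)|\le C\epsilon^{5/4}$, that is,
$$|Rm|\le C\rho^{-2-1/12}.$$

Tameness also gives $|\Omega_t|\ge ct^N$. By [BKN, Theorem 1.1], an end of dimension at least three with faster than quadratic curvature decay and this volume growth is asymptotic to $\mathbb R^N/\Gamma$, for a finite group $\Gamma\subset O(N)$ acting freely on $S^n$. Large coordinate balls then have $|\partial D|=(|\Gamma|^{-1/N}+o(1))\,\omega r(D)^n$. Finite isoperimetric mass forces $\Gamma$ to be trivial. Being tame, $\Omega$ is therefore Euclidean at infinity. Apply Proposition 4 to the critical graphs over $B_t(0)$ given by Lemma 2. ∎

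## §5 Moving Centers

*Proof of part 2) of the Main Theorem.* Extend the metric to $\mathbb R^N$ as in §4. For large $t$ and $|\xi|\le\frac14$, Lemma 2 provides a graph $D_{t,\xi}$ over $B_t(t\xi)$ with volume radius $t$. It depends smoothly on $\xi$, and its graph function $\zeta$ tends to $0$ in $C^{2,\alpha}$, uniformly in $\xi$. If $\bar\zeta$ is the mean of $\zeta$, then $D_{t,\xi}$ is a critical graph over the concentric ball of radius $t(1+\bar\zeta)$. By (4.1),
$$m(D_{t,\xi})=(1-|\xi|^2)\,m+o(1)\tag{5.1}$$
uniformly in $\xi$.

Let $\xi_t$ be a maximum point of $m(D_{t,\xi})$ if $m>0$, and a minimum point if $m<0$. Then $\xi_t\to0$. Since the volume is fixed, $\xi_t$ is a critical point of the boundary area.

At $\xi_t$, equation (2.3) says that there is $w\in\mathbb R^N$ with
$$a'(\zeta)\psi-Hv'(\zeta)\psi=\int_{S^n}\psi\;w\cdot\theta\quad\text{for all }\psi .$$
Varying $\xi^i$ moves the hypersurface with radial speed
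$$\psi_i=\theta^i+O(|\nabla\zeta|)+\partial\zeta/\partial\xi^i ,$$
and the last term is orthogonal to the coordinate functions. This variation preserves the volume, and it preserves the area to first order. Hence $\int(\theta^i+O(|\nabla\zeta|))\,w\cdot\theta=0$ for all $i$, which forces $w=0$.

So $S_t=\partial D_{t,\xi_t}$ has constant mean curvature. Since $S_t/t\to S^n$ in $C^2$, the family is admissible, and $m(S_t)\to m$ by (5.1). ∎

## §6 Foliations and Rates of Decay

*Proof of the Foliation Theorem.* Put $T(r)=\int_{|x|>r}e$. The exponent $\beta>0$ may decrease from line to line.

Suppose first that $\Omega$ is asymptotically flat of order $\tau>\frac{n-1}2$. Then $T(r)+J(r)=O(r^{-\beta})$, and in §5 we have $\zeta=O(t^{-\beta})$. So the error in (5.1) is $O(t^{-\beta})$. Comparison with $\xi=0$ gives $|\xi_t|^2=O(t^{-\beta})$. Hence the spheres $S_t$ become balanced, and their masses converge, at a power rate.

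We now use the following result of [EK, §2]. For such a metric with $m\ne0$, a neighborhood of infinity is foliated by CMC spheres, and every large CMC sphere which after rescaling is $C^2$-close to the unit sphere about the origin is a leaf. The second statement combines the uniqueness of their Lyapunov–Schmidt graphs with the uniqueness of the critical point of their reduced area function. Our spheres $S_t$ are therefore leaves. They enclose all large volumes, so they are all the leaves near infinity.

Conversely, suppose a foliation is given as in the theorem. By the Main Theorem, $\Omega$ is asymptotically flat with mass $m$ in the chart of Proposition 3. In this chart all scaled derivatives of $h$ are bounded. Interpolation with the finite energy gives $h=O(|x|^{-\beta})$, and so $\rho=|x|(1+O(|x|^{-\beta}))$. By the rate of balance, the ball $B_r(r\xi)$ associated with $S_t$ in §4 satisfies
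$$|\xi|+|r/t-1|+|r(D_t)/t-1|=O(t^{-\beta}).$$
Also $\mu(r)-\mu(t)=O(J(4t))$. Thus (4.1) and (1.2) give
$$\int_{|x|>t}\big(R\sqrt{\det g}-b_h(\partial h,\partial h)\big)=2n\omega\,(m-\mu(t))\le C\big(t^{-\beta}+J(4t)\big).\tag{6.1}$$

Let $\tilde h$ be $h$ times a standard cutoff equal to $0$ for $|x|\le t/2$ and to $1$ for $|x|\ge t$. Let $\eta=\eta(t/2)$. The Fourier transform gives a decomposition $\tilde h=k+2\phi\,\delta+L_X\delta$ on $\mathbb R^N$, with $k$ trace free and divergence free and $\partial k,\partial\phi\in L^2$. The integral of $b_0$ is the linearized Einstein–Hilbert action, which is invariant under adding $L_X\delta$:
$$\int b_0(\partial\tilde h,\partial\tilde h)=\int\Big(-\tfrac14|\partial\tilde h|^2+\tfrac12|\operatorname{div}\tilde h|^2-\tfrac12\operatorname{div}\tilde h\cdot\nabla\operatorname{tr}\tilde h+\tfrac14|\nabla\operatorname{tr}\tilde h|^2\Big).$$
It equals $-\frac14\int|\partial k|^2+n(n-1)\int|\partial\phi|^2$. Since $-2n\Delta\phi=\mathcal R\tilde h$, Hardy's inequality and (2.2) give
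$$\int|\partial\phi|^2\le C\int|x|^2|\mathcal R\tilde h|^2\le C\big(J(t)+\eta T(t)\big).$$
The integral of $b_h(\partial h,\partial h)$ over $|x|>t$ differs from $\int b_0(\partial\tilde h,\partial\tilde h)$ by $O(J(t)+\eta T(t))$. So (6.1) and the decay of $R_-$ imply
$$\int_{|x|>t}\big(|R|+|\partial(h-L_X\delta)|^2\big)\le C\big(t^{-\beta}+J(4t)+\eta T(t)\big).$$

Apply (3.1) with $s=Kt$ and $s'=\infty$. Since $T(t)\le T(s)+KJ(s)$ and $\eta\to0$, the last term can be absorbed. We obtain
$$T(s)\le C\big(s^{-\beta}+J(s)\big)\quad\text{for large }s.$$
The function $G(s)=T(s)+J(s)=\int\min(1,|x|/s)\,e$ satisfies $sG'=-J$. Therefore $G\le C(s^{-\beta}-sG')$. For $0<\gamma<\min(\beta,1/C)$ this gives $(s^\gamma G)'\le s^{\gamma-\beta-1}$, and hence $T(s)=O(s^{-\gamma})$.

On the annulus $s<|x|<2s$, rescaled to unit size, we now have
$$\|h\|^2_{L^2}+\|R\|_{L^1}=O(s^{-(n-1)-\gamma}),$$
while all derivatives of $h$ and $R$ are bounded. By interpolation, for every $\gamma'<\gamma$,
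$$\partial^kh=O\big(|x|^{-\frac{n-1+\gamma'}2-k}\big)\ \text{ for all }k,\qquad R=O\big(|x|^{-N-\gamma'}\big).$$
Thus $\Omega$ is asymptotically flat of order greater than $\frac{n-1}2$. ∎
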